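\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}{Definition}[section]
{\theorembodyfont{\rmfamily} \newtheorem{rem}{Remark}[section]}
{\theorembodyfont{\rmfamily} \newtheorem{ex}{Example}[section]}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Jac}{\op{Jac}}
\newcommand{\MF}{\op{MF}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\Fuk}{\overline{D{\sf Fuk}}}
\newcommand{\pf}{\noindent{\bfseries Proof:}\ }
\newcommand{\epf}{\ \hfill$\Box$\bigskip}

\begin{document}

\title{Fukaya categories of plane curves and of their Fano hosts}
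\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper studies the symplectic counterpart of a familiar fact in algebraic geometry: the derived category of a curve often sits inside the derived category of a Fano manifold. The first example, a hyperelliptic curve and an intersection of two quadrics, is due to Bondal and Orlov \cite{BO}. Guided by mirror symmetry, Kapustin, Katzarkov, Orlov and Yotov proposed that such an embedding always comes with an embedding of Karoubi closed Fukaya categories.

\medskip\noindent
{\bfseries Conjecture} (\cite[Conjecture 3.3(i)]{KKOY}). {\em Assume that $D^b(G)$ embeds fully faithfully in $D^b(F)$, where $F$ is Fano and $G$ is Calabi-Yau or of general type. Then each complexified K\"ahler class $\alpha_F$ can be matched with a class $\alpha_G$ so that $\Fuk(G,\alpha_G)$ embeds fully faithfully in $\Fuk(F,\alpha_F)$.}
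\medskip

Their main result \cite[Theorem 6.1]{KKOY} verifies this for a curve of genus two and the intersection of two quadrics $X_4\subset\PP^5$, in a limit and assuming Homological Mirror Symmetry for $X_4$. Smith \cite{Sm} removed both restrictions and treated all the Bondal-Orlov pairs.

The conjecture needs a parity hypothesis. The Euler form of a Fukaya category is symmetric in even complex dimension and skew in odd dimension, so $X_4\times\PP^1$ fails for a trivial reason. We therefore take $G$ to be a curve $C$ and $F$ of odd dimension. The triangulated category $\Fuk(C)$ does not depend on $\alpha_G$. By an {\em embedding} we mean any $\C$-linear exact fully faithful functor.

We show that the conjecture is false, already for threefolds, and that it can fail for all K\"ahler classes at once. For a class of Fano manifolds attached to plane curves we also determine exactly when it holds.

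\begin{theo}\label{theo:intro}
In each of the following cases $C=\{P=0\}$ is a smooth plane curve of degree $d\ge4$, the manifold $F$ is Fano of odd dimension, and $D^b(C)$ embeds in $D^b(F)$.
\begin{itemize}
\item[(a)] Let $d=4$, and let $F$ be the blow-up of $\PP_{\PP^2}(\cO\oplus\cO(2))$ along a copy of $C$ in a section with normal bundle $\cO(2)$. Let $e_1,e_2$ be the components of a singular fiber of $F\to\PP^2$. Then $\Fuk(C)$ embeds in $\Fuk(F,\alpha)$ if and only if
\[
\exp\Big(-\int_{e_1}\alpha\Big)\ne\exp\Big(-\int_{e_2}\alpha\Big).
\]
In particular it does not embed in the usual monotone Fukaya category of $F$.
\item[(b)] Let $F$ be a general linear section of $\op{Gr}(2,2d)$ of codimension three, and let $C$ be the dual Pfaffian curve. Then $F$ has Picard rank one, and there is no $\alpha$ for which $\Fuk(C)$ embeds in $\Fuk(F,\alpha)$. The summand which carries the odd cohomology of $F$ is the category of $\mu_d\times\mu_{d-1}$-equivariant matrix factorizations of $y^d+z^{d-1}+x^dz$.
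\item[(c)] Let $m\ge d-2$, with $m$ divisible by $d-3$ if $3\mid d$. Let $F$ be the hypersurface
\[
u_0P(x_0,x_1,x_2)+u_1x_3+\dots+u_mx_{m+2}=0
\]
in the bundle of lines in $\cO(-d)\oplus\cO(-1)^{m}$ over $\PP^{m+2}$. Then $\Fuk(C)$ is a direct summand of $\Fuk(F,\alpha)$ for every $\alpha$.
\end{itemize}
\end{theo}

All three parts follow from one criterion, Theorem~\ref{theo:main}. The embedding exists precisely when the local factor of quantum cohomology which contains the odd classes has a two-dimensional even part. The reason is visible on the mirror. A Landau-Ginzburg mirror of $C$ is $y^d+z^{d-1}+x^dz+c\,xyz$ with $c\neq0$. The vanishing cycles of $F$ always produce the first three monomials, but the coefficient of $xyz$ can vanish.

In section~\ref{sec:def} we fix our conventions and state two algebraic propositions. In section~\ref{sec:curves} we find the potential attached to the vanishing cycles of a plane curve or of a Fano host. In section~\ref{sec:fano} we study the quantum cohomology of the manifolds of Theorem~\ref{theo:intro}. The criterion and the theorem are proved in section~\ref{sec:comparison}. Sections~\ref{sec:grids} and \ref{sec:brane} contain the proofs of the algebraic propositions.

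\medskip\noindent
{\bfseries Remark:} Recognizing a Fukaya category through finite determinacy and Hochschild cohomology is the method of Seidel \cite{Se2}, Efimov \cite{Ef} and Smith \cite{Sm}. Our description of $A_\infty$-structures by potentials is a $\Z/2$-graded form of the one in Lekili-Perutz \cite{LP} and Lekili-Ueda \cite{LU}. The passage to quantum cohomology is due to Ganatra \cite{Ga} and Sanda \cite{Sa}. Small quantum cohomology of Fano blow-ups is also studied in \cite{BBS}.

\section{Some definitions}\label{sec:def}

Our $A_\infty$-categories are $\C$-linear and $\Z/2$-graded. We write $\cA^\pi$ for the Karoubi closure of the triangulated envelope of $\cA$. A category is {\em odd Calabi-Yau} if its spaces $\Hom^*$ are finite dimensional and carry a nondegenerate graded symmetric trace pairing of odd degree. {\em Rescaling} means replacing each $\mu^l$ by $\lambda^{l-2}\mu^l$ for some $\lambda\in\C^*$. It does not change the underlying triangulated category.

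We begin with the symplectic side. For a curve $C$ of genus at least two, $\Fuk(C)$ is the Karoubi closed category of balanced curves of \cite{Se2,Ef}. Weighting polygons by a complexified area only rescales it.

For a Fano manifold $F$ we work over $\C$ with the monotone Fukaya category of \cite[\S2]{Sh}, summed over all values of the disc potential. The class $\alpha$ enters through the weight $\exp(-\int\alpha)$ of a disc, and a brane carries a connection whose curvature cancels the restriction of $\alpha$. This defines $\Fuk(F,\alpha)$. If $\alpha$ is proportional to $c_1$, it is a rescaling of the usual monotone category. In $QH(F,\alpha)$ a curve class $\beta$ has weight $q^\beta=\exp(-\int_\beta\alpha)$.

In odd dimension these categories are odd Calabi-Yau. The Dehn twist $\tau_S$ in a vanishing cycle $S$ takes a brane $K$ to the cone of $\Hom^*(S,K)\otimes S\to K$. This is \cite[Corollary 17.17]{Se1}; see \cite{Sm} for the monotone case, and \cite{Se2,Ef} for curves, where $S$ carries the nontrivial spin structure. We also use the following theorem.

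\begin{theo}[Ganatra \cite{Ga}, Sanda \cite{Sa}]\label{theo:GS}
Let $\cA\subset\Fuk(F,\alpha)$ be a homologically smooth full subcategory. There is an idempotent $e$ such that the closed-open map is a ring isomorphism $e\,QH(F,\alpha)\cong HH^*(\cA)$, and $\cA^\pi$ is the direct summand of $\Fuk(F,\alpha)$ defined by $e$.
\end{theo}

The proof uses only formal properties of the open-closed maps. These are not affected by the weights or by Karoubi closure.

\begin{defi}
Let $a,n\ge2$ be coprime. An {\em $(a,n)$-grid} in an odd Calabi-Yau category is a family of objects $S_{ij}$, $0<i<a$, $0<j<n$, such that:
\begin{itemize}
\item $\Hom^*(S_{ij},S_{i'j'})$ has dimension $2$ if $(i,j)=(i',j')$, dimension $1$ if $\pm(i'-i,j'-j)$ is $(1,0)$, $(0,1)$ or $(1,1)$, and is zero otherwise;
\item the compositions $S_{ij}\to S_{i+1,j}\to S_{i+1,j+1}$ and $S_{ij}\to S_{i,j+1}\to S_{i+1,j+1}$ of nonzero morphisms are nonzero.
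\end{itemize}
\end{defi}

Now we turn to the mirror side. Let $\Gamma=\mu_a\times\mu_n$ act on $R=\C[[x,y,z]]$ by
\[
(\zeta_1,\zeta_2)\cdot(x,y,z)=(\zeta_1^{-1}\zeta_2^{-1}x,\ \zeta_1y,\ \zeta_2z).
\]
A {\em potential} is an invariant series $W$ without constant term in which $y^a$ and $z^n$ have nonzero coefficients. Equivariant coordinate changes preserve this condition, since the $y$-axis and the $z$-axis are fixed loci of subgroups. Let $O_{ij}\in\MF^\Gamma(W)$, for $(i,j)\in\Z/a\times\Z/n$, be the twists of the stabilized residue field by the characters of $\Gamma$. Let $\cA_W$ be the full subcategory of those with $0<i<a$ and $0<j<n$. Put
\[
\deg x=3-\frac2a-\frac2n,\qquad\deg y=\frac2a,\qquad\deg z=\frac2n .
\]
A monomial $x^iy^jz^l$ is invariant when $j\equiv i \bmod a$ and $l\equiv i\bmod n$. Its degree is then an integer, and is at least $3$ unless the monomial is $1$, $y^a$ or $z^n$.

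\begin{prop}\label{prop:grid}
\begin{itemize}
\item[(a)] If $W$ has an isolated singularity, then $\cA_W$ is smooth, $\cA_W^\pi=\MF^\Gamma(W)$, $HH^{\ev}(\cA_W)=\Jac(W)^\Gamma$, and $\dim HH^{\od}(\cA_W)=(a-1)(n-1)$.
\item[(b)] Up to shifts of its objects, every $(a,n)$-grid is quasi-isomorphic to $\cA_W$ for some potential $W$.
\item[(c)] Let $n\ge3$ and $W=y^a+z^n+\lambda(xyz)^2+(\text{terms of degree}\ge7)$. Then the $(2,3)$-grid $O_{11},O_{12}$ has a potential $y^2+z^3+(\text{terms of degree}\ge7)$.
\end{itemize}
\end{prop}

\begin{defi}
A {\em closing object} for a grid $\cA=\{S_{ij}\}$ is an object $K\in\cA^\pi$ such that:
\begin{itemize}
\item[(i)] $\Hom^0(K,K)=\C$;
\item[(ii)] $\Hom^*(K,S_{ij})$ has dimension one for $(i,j)=(1,n-1)$ and is zero otherwise;
\item[(iii)] $a[K]$ lies in the subgroup of $K_0(\cA^\pi)$ generated by the $[S_{ij}]$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:closing}
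Suppose that $a$ divides $n+1$. A grid with a closing object has a potential
\[
W=uy^a+zB,
\]
where $u$ is a unit and $B(x,0,0)$ has order $n+1$.

Suppose moreover that the grid lies in a $\Z/2r$-graded category with trace of odd degree $\nu$, and that the closing object lies in its graded Karoubi closure. Then $W$ can be chosen so that each of its monomials satisfies
\begin{equation}\label{eq:congruence}
\deg(x^iy^jz^l)-\nu i\equiv2\pmod{2r}.
\end{equation}
\end{prop}

Note that an embedding between odd Calabi-Yau categories preserves grids and closing objects, whether or not it lifts to an $A_\infty$-functor.

\section{Plane curves}\label{sec:curves}

Fix $d\ge4$ and put $g=(d-1)(d-2)/2$. Let $\mathcal P$ be the space of ternary forms $P$ of degree $d$ which define reduced curves $C_P$.

\begin{defi}
A {\em family of hosts} is a flat family $F_P$, $P\in\mathcal P$, of subvarieties of a fixed projective manifold, of odd dimension $\nu\ge3$, such that:
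\begin{itemize}
\item the singular points of $F_P$ correspond bijectively to those of $C_P$, and near each of them the family is obtained by adding $\nu-1$ squares to a local equation of the family of curves;
\item the smooth members are Fano.
\end{itemize}
A smooth member is called a {\em host}.
\end{defi}

A path in $\mathcal P$ from a smooth curve to a one-nodal curve defines a vanishing cycle on the curve and a Lagrangian sphere in the host. Each gives an object which, up to shift, depends only on the homotopy class of the path.

\subsection{Vanishing cycles}

The next lemma is a variant of Seidel's generation argument \cite{Se1,Se2}.

\begin{lemma}\label{lem:trap}
Let $\cA$ be a grid, and let $\tau$ be a product of twists in its objects in which every object occurs. Suppose that $\tau K\cong K$, that $\Hom^0(K,K)=\C$, and that $K$ is not orthogonal to $\cA$. Then $K\in\cA^\pi$.
\end{lemma}
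\pf The maps in the twist triangles compose to a morphism $K\to\tau K\cong K$ whose cone lies in $\cA^\pi$. The first twist whose object $S$ is not orthogonal to $K$ kills a nonzero morphism $S\to K$. So the composite is not invertible, and hence it is zero. Its cone is therefore $K\oplus K[1]$.\epf

\begin{prop}\label{prop:cycles}
The Fukaya category of a smooth plane curve of degree $d$, and that of a host for any $\alpha$, contains a $(d,d-1)$-grid of vanishing cycles with a closing object which is also a vanishing cycle. On the curve the grid split-generates.
\end{prop}
\pf Consider the curves $f_1(s)=f_2(t)$ with $f_1,f_2$ monic of degree $d$. Such a curve is singular exactly when $f_1$ and $f_2$ share a critical value. Start with generic $f_1$ and $f_2$ whose critical values lie in the lower and in the upper half-plane respectively. Inside these half-planes, join the critical values to $0$ by distinguished systems of paths $\gamma_1,\dots,\gamma_{d-1}$ and $\delta_1,\dots,\delta_{d-1}$, each with the linearly ordered Dynkin diagram $A_{d-1}$. We number both systems in the same rotational sense, the one for which a Hurwitz move takes $(V,V')$ to $(\tau_VV',V)$.

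By the Riemann existence theorem we can slide the critical values along their paths. Sliding those of $\gamma_i$ and $\delta_j$ to $0$ creates a node. Let $S_{ij}$ be its vanishing cycle. This is the product basis of \cite{Gab}; compare \cite{FU}. We have:
\begin{enumerate}
\item[1)] If $|i-i'|\ge2$ or $|j-j'|\ge2$, then $S_{ij}$ and $S_{i'j'}$ vanish at different points of one singular curve, so they are disjoint.
\item[2)] Neighbors in a row or a column form a distinguished basis of a cusp, so they meet transversally in one point.
\item[3)] $S_{i+1,j}$ and $S_{i,j+1}$ are disjoint. Indeed, the two systems reach the real axis in opposite orders. So the two pairs of critical values can be made to meet at two different real points, and this creates two nodes.
\end{enumerate}
Apply 3) again after a Hurwitz move on $\gamma_i,\gamma_{i+1}$, and after one on $\delta_j,\delta_{j+1}$. We find that $S_{ij}$ is orthogonal to the cones of $S_{i,j+1}\to S_{i+1,j+1}$ and of $S_{i+1,j}\to S_{i+1,j+1}$. Hence the $S_{ij}$ with $j\le d-2$ form a grid $\cA$. By 1)--3), $K=S_{1,d-1}$ satisfies (i) and (ii). On the curve, the grid is a basis of $H_1$ and the disjoint cycles used here are not homologous up to sign. So their Floer cohomology vanishes for balanced representatives as well.

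The grid is a distinguished basis of the singularity $s^d=t^{d-1}$ which appears when we slide along all paths except $\delta_{d-1}$. The monodromy $h$ of this singularity is the product of the twists in the grid. Put $T=h^{d-1}$.

Let $\omega$ act on $\mathcal P$ by $s\mapsto e^{2\pi i/d}s$. It fixes all curves $s^d=f_2(t)$, and we move the base point into this locus by sliding along all the $\gamma_i$. Within this locus, using $GL_2$ on the homogeneous coordinates $(t,v)$, the loop $T$ is conjugate to
\[
s^d-t^{d-1}v+\epsilon e^{i\vartheta}v^d,\qquad 0\le\vartheta\le2\pi(d-1).
\]
This is an orbit of the path $\op{diag}(1,e^{-i\vartheta/d(d-1)},e^{i\vartheta/d})$ in $GL_3$, whose endpoint acts on $\mathcal P$ as $\omega^{\pm1}$. Since $GL_3$ preserves the discriminant, $T$ acts on homotopy classes of vanishing paths as $\omega^{\pm1}$.

In particular $T^{2d}$ fixes every vanishing cycle. By Lemma~\ref{lem:trap} all the $S_{i,d-1}$ lie in $\cA^\pi$. If $c_1$ of the host is divisible by $r$, the same argument with $T^{2rd}$ works in the $\Z/2r$-graded category.

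Let $\Lambda$ and $H$ be the subgroups of $K_0(\cA^\pi)$ spanned by the $S_{i,d-1}$ and by the grid. The $S_{i,d-1}$ form a distinguished basis of an $A_{d-1}$ singularity, which is reached by a path fixed by $\omega$. So $T$ takes them to vanishing cycles of the same singularity, and $T\Lambda=\Lambda$. By the Thom-Sebastiani theorem, $h$ acts semisimply on the Milnor lattice of $s^d=t^{d-1}$, with eigenvalues $\zeta_1\zeta_2$ where $\zeta_1\in\mu_d\setminus\{1\}$ and $\zeta_2\in\mu_{d-1}\setminus\{1\}$. Hence $1+T+\dots+T^{d-1}=0$ on $H$.

The Euler pairing of the $S_{i,d-1}$ with the $S_{i,d-2}$ is triangular with diagonal entries $\pm1$. So $\Lambda$ injects equivariantly into $\Hom(H,\Z)$, and the same identity holds on $\Lambda$. A product of twists in the grid changes a class by an element of $H$. Therefore
\[
0=\sum_{i=0}^{d-1}T^i[K]\equiv d[K]\pmod H,
\]
which is (iii).

Finally, on the curve $T^d$ is isotopic to the identity. By \cite{Se2,Ef}, the cycles in a positive product of twists isotopic to the identity split-generate.\epf

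\subsection{The potential}

Write $\theta=xyz$. For $(a,n)=(d,d-1)$ the congruences defining invariance give the following list. An invariant monomial which contains $z$ is either divisible by one of $y^d$, $z^{d-1}$, $x^dz$, or equals $\theta^k$ with $1\le k\le d-2$. A nonconstant invariant monomial without $z$ is divisible by $y^d$ or by one of
\[
M_j=x^{(d-1)j}y^{d-j},\qquad 1\le j\le d .
\]

\begin{cor}\label{cor:form}
A $(d,d-1)$-grid with a closing object has a potential
\begin{equation}\label{eq:W}
W=y^d+z^{d-1}+x^dz+u\,\theta^k,\qquad k\in\{1,\dots,d-2,\infty\},
\end{equation}
where $u$ is an invariant unit and $\theta^\infty=0$. For the grid of a host with $c_1$ divisible by $r$, we can arrange that $k=\infty$ or $(3-\nu)k\equiv2 \bmod 2r$.
\end{cor}
\pf By Proposition~\ref{prop:closing} and the list above, $W=u_1y^d+u_2z^{d-1}+u_3x^dz+\sum c_k\theta^k$ with invariant units $u_i$. Absorb these units into the coordinates, and take the least $k$ with $c_k\neq0$. The last claim is \eqref{eq:congruence} for $\theta^k$.\epf

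\begin{lemma}\label{lem:W}
Let $W$ be as in \eqref{eq:W}.
\begin{itemize}
\item[(a)] If $3k\ne d$, then $W$ has an isolated singularity.
\item[(b)] If $k>1$ and $3k\neq d$, then $\dim\Jac(W)^\Gamma\ge3$.
\item[(c)] If $k=1$, then $\dim\Jac(W)^\Gamma=2$. Any two such potentials differ by an equivariant automorphism of $R$ and a constant factor.
\end{itemize}
\end{lemma}
\pf (a) Suppose that the critical locus contains a formal arc. The restrictions of $W$ to $x=0$ and to $y=0$ have isolated singularities. On $z=0$ the equations $\partial_yW=\partial_zW=0$ give $y=x=0$. So the arc lies in no coordinate plane.

Among the monomials $y^d,z^{d-1},x^dz,\theta^k$, consider those of least order along the arc. The leading terms of $x\partial_xW=y\partial_yW=z\partial_zW=0$ give a nontrivial linear relation between their exponent vectors. Since these monomials have the same positive order, the coefficients of the relation add up to zero. But for $k=\infty$ there is no relation. For finite $k$ the only one comes from $(y^d\cdot z^{d-1}\cdot x^dz)^k=(\theta^k)^d$, and its coefficients add up to $3k-d\neq0$.

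(b) The Jacobian ideal $J$ lies in $(x^3,y^2,z^2)$, so $x\theta\notin J$. The Hessian is invariant and spans the socle of $\Jac(W)$. Hence $1$, $\theta$ and the Hessian are independent.

(c) There are invariant units $u_1,u_2,u_3$, all with constant term $u(0)$, such that
\[
\partial_xW=dx^{d-1}z+u_1yz,\quad \partial_yW=dy^{d-1}+u_2xz,\quad
\partial_zW=(d-1)z^{d-2}+x^d+u_3xy .
\]
We compute in $\Jac(W)$ and write $\sim$ for equality up to a unit. Multiply the three derivatives by $x$, $y$ and $z$. We see that each of $x^dz$, $y^d$, $z^{d-1}$ equals $\theta$ times a unit with constant term $-u(0)/d$. Since $d\ne3$, also $W\sim\theta$. Next, $y^2z\sim x^{d-2}\theta$, and so
\[
x\theta\sim xz^{d-1}\sim y^{d-1}z^{d-2}\sim\theta^{d-3}\cdot x\theta .
\]
Hence $x\theta=0$ and $\theta^2=0$.

All invariant monomials containing $z$ lie in $(\theta)$, and so does $M_1\sim x^dz$. The third derivative shows that $M_{j+1}+u_3M_j$ is a multiple of an invariant monomial containing $z$. So all $M_j$ lie in $(\theta)$, and $\Jac(W)^\Gamma$ is spanned by $1$ and $\theta$. It contains the Hessian, so $\theta\neq0$. Therefore
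\[
\mathfrak m^\Gamma=\C W+J^\Gamma,
\]
where $\mathfrak m$ is the maximal ideal of $R$.

The right hand side is the tangent space to the orbit of $W$ under constant factors and equivariant automorphisms. So this orbit is Zariski open in every space of jets of $\mathfrak m^\Gamma$. Two open orbits in a vector space coincide. We conclude by equivariant finite determinacy of isolated singularities.\epf

\subsection{The category of the curve}

The next theorem shows that the triangulated structure of $\Fuk(C)$ already forces the monomial $xyz$.

\begin{theo}\label{theo:curve}
Let $C$ be a smooth plane curve of degree $d$, and let $\Psi$ be an embedding of $\Fuk(C)$ in the triangulated category of a Karoubi closed odd Calabi-Yau $A_\infty$-category. Then the image is split-generated by a grid with a potential \eqref{eq:W} in which $k=1$.
\end{theo}
\pf Apply Corollary~\ref{cor:form} to the image of the grid of Proposition~\ref{prop:cycles}, and suppose that $k>1$. Since $\deg x^dz=3d-4\ge8$, Proposition~\ref{prop:grid}(c) applies. The $(2,3)$-grid $\Psi S_{11},\Psi S_{12}$ therefore has a potential
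\[
W'=y^2+z^3+(\text{terms of degree}\ge7).
\]
Give $x,y,z$ the weights $1,3,2$. The nonconstant invariant monomials of least weight are
\[
y^2,\quad z^3,\quad xyz,\quad x^2z^2,\quad x^3y,\quad x^4z,\quad x^6,
\]
of degrees $2,2,3,4,5,6,8$. So the leading part of $W'$ is $y^2+z^3+\lambda x^6$ for some $\lambda$. An equivariant coordinate change acts on the leading part through a weighted homogeneous one.

Let $K'$ be the curve $S_{11}$ with the other spin structure. It is orthogonal to $S_{11}$, and $\Hom^*(K',S_{12})$ has dimension one. The map $(\tau_{S_{11}}\tau_{S_{12}})^3$ takes this curve to itself and reverses its orientation, so it takes $K'$ to $K'[1]$. By Lemma~\ref{lem:trap}, $K'$ lies in the Karoubi closure of $S_{11},S_{12}$. Moreover $2[K']$ is a combination of their classes. Thus $K'$ is a closing object, and so is $\Psi K'$.

By Proposition~\ref{prop:closing}, in other coordinates the leading part of $W'$ is
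\[
y^2+a_1xyz+z^3+a_2x^2z^2+a_4x^4z,\qquad a_4\ne0 .
\]
Completing the square leaves a cubic in $z$ with a simple root. Hence $\lambda\ne0$, and $W'$ has an isolated singularity.

So $\Psi S_{11}$ and $\Psi S_{12}$ split-generate a smooth and proper subcategory. Such a subcategory is admissible, and by Calabi-Yau duality it is an orthogonal direct summand. The objects of the big grid are indecomposable and are linked by nonzero morphisms, so they all lie in this summand. But $\Psi S_{31}$ is nonzero and orthogonal to both generators. This contradiction shows that $k=1$.\epf

Take $\Psi$ to be the identity, and note that multiplying $W$ by a constant rescales $\MF^\Gamma(W)$. Lemma~\ref{lem:W}(c) and Proposition~\ref{prop:grid}(a) then give:

\begin{cor}\label{cor:mirror}
For every potential \eqref{eq:W} with $k=1$, the category $\MF^\Gamma(W)$ is quasi-equivalent to a rescaling of $\Fuk(C)$.
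\end{cor}

\section{Three families of Fano manifolds}\label{sec:fano}

We first recall a consequence of the mirror theorem for toric complete intersections \cite{Gi,Br,CG,Co}. Let the Fano manifold $F$ be cut out by $c$ sections of a nef line bundle $\sigma$ on a projective toric manifold with the same $H^2$ and with toric divisors $D_i$. Put
\[
I=\sum_\beta q^\beta\frac{(\sigma)_{\sigma\cdot\beta}^{\,c}}{\prod_i(D_i)_{D_i\cdot\beta}},\qquad
(D)_l=\frac{\prod_{j\le l}(D+j\hbar)}{\prod_{j\le0}(D+j\hbar)},
\]
where $\beta$ runs over the effective classes of the toric manifold. Suppose that $I|_F=1+\kappa(q)/\hbar+O(\hbar^{-2})$ with $\kappa$ scalar. Then $e^{-\kappa/\hbar}I|_F$ is the small $J$-function of $F$. Its differential equations give the following relations in $QH(F)$, for $\sigma\cdot\beta\ge0$ (see \cite[\S10.3]{CK}):
\begin{equation}\label{eq:batyrev}
\prod_{D_i\cdot\beta>0}\widetilde D_i^{\,D_i\cdot\beta}
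=q^\beta\,\widetilde\sigma^{\,c\,\sigma\cdot\beta}\prod_{D_i\cdot\beta<0}\widetilde D_i^{\,-D_i\cdot\beta}.
\end{equation}
Here $\widetilde D=D+\partial_D\kappa$ and $\partial_Dq^\beta=(D\cdot\beta)q^\beta$.

The scheme $\op{Spec}QH^{\ev}$ is finite and flat of degree $b=\dim H^{\ev}(F)$ over the torus of parameters $q$.

\begin{lemma}\label{lem:count}
Suppose that over a nonempty Zariski open set $U$ of this torus, $\op{Spec}QH^{\ev}$ is a closed subscheme of $Z_0\sqcup Z_1$, where $Z_0$ and $Z_1$ are finite and flat over $U$. Suppose that the fibers of $Z_0$ are single points of length less than $b$, and that $Z_1$ is integral of degree $b-2$. Then for $q\in U$ the odd cohomology lies in the local factor $Q$ supported on $Z_0$, and $\dim Q^{\ev}=2$.
\end{lemma}
\pf The part of the spectrum in $Z_1$ is nonempty and flat, so it is all of $Z_1$. This gives the dimension. The part of $H^{\od}$ supported on $Z_1$ is a vector bundle over $U$. It vanishes at a general $q$, where the fiber of $Z_1$ is reduced. Indeed, products of odd classes are nilpotent, while the Poincar\'e pairing is nondegenerate on each factor.\epf

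\subsection{A conic bundle}

The threefold of Theorem~\ref{theo:intro}(a) is number 3-9 in the list of Mori and Mukai \cite{MM}. It contains $D^b(C)$ by the blow-up formula \cite{Or}. We write it as the hypersurface
\[
u_1v_1=P\,u_0v_0
\]
in the fiber square of $\PP(\cO\oplus\cO(2))$ over $\PP^2$. Forgetting $(v_0:v_1)$ exhibits the blow-up.

The toric divisors are the pullback $L$ of a line (three times), $D_1=\{u_0=0\}$, $D_2=\{v_0=0\}$, $D_1+2L$ and $D_2+2L$. So $\sigma=D_1+D_2+4L$ and $c_1=3L+D_1+D_2$. For every $P$ the hypersurface is smooth along $D_1$ and $D_2$, and elsewhere its equation is $uv=P$. Thus we have a family of hosts.

On $F$ the divisors $D_1$ and $D_2$ are disjoint sections. We number the components of a singular fiber so that $D_i\cdot e_j=\delta_{ij}$, and put $q_i=q^{e_i}$.

\begin{prop}\label{prop:conic}
The odd cohomology lies in a single local factor $Q$ of $QH(F,\alpha)$. We have $\dim Q^{\ev}=2$ if $q_1\ne q_2$, and $\dim Q^{\ev}\ge3$ if $q_1=q_2$.
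\end{prop}
\pf The ring $QH^{\ev}$ has dimension $8$ and is generated by $L,D_1,D_2$. An irreducible curve of anticanonical degree at most two lies in a fiber or in some $D_i$. So the curves of degree one are the $e_i$ and the lines in the $D_i$, and each of them misses $D_1$ or $D_2$. The only curve of degree two through a general point is the fiber. Hence
\[
D_1D_2=q_1q_2
\]
in quantum cohomology.

A term of $I$ with $D_1\cdot\beta<0$ and $D_2\cdot\beta<0$ is divisible by the cup product of $D_1$ and $D_2$, so it vanishes on $F$. All other nonconstant terms have $c_1\cdot\beta>0$, because $D_i\cdot\beta\ge-2L\cdot\beta$. Those with $c_1\cdot\beta=1$ come from the four classes above, and the term of a line in $D_i$ is divisible by $D_i$. It follows that $\kappa=q_1+q_2$.

Apply \eqref{eq:batyrev} to $e_1$, and to the class with $L\cdot\beta=1$ and $D_i\cdot\beta=-2$, whose weight we call $q_3$. We get
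\begin{gather*}
(D_1+q_1)(D_1+q_1+2L)=q_1(D_1+D_2+4L+q_1+q_2),\\
L^3=q_3(D_1+q_1)^2(D_2+q_2)^2 .
\end{gather*}
Put $D=D_1$, which is invertible, and $\rho=q_3q_2^2$. Eliminating $D_2$ gives
\begin{equation}\label{eq:conic}
2LD(D-q_1)=(D+q_1)(q_1q_2-D^2),\qquad L^3D^2=\rho\,(D+q_1)^4 .
\end{equation}

Let $q_1\ne q_2$. Then $D-q_1$ is invertible, and eliminating $L$ leaves
\[
(D+q_1)^3\,\big[(q_1q_2-D^2)^3-8\rho D(D+q_1)(D-q_1)^3\big]=0 .
\]
The sextic in brackets does not vanish at $D=-q_1$. It is irreducible as a polynomial in $D$ and the parameters, being linear in $\rho$ with coprime coefficients. So Lemma~\ref{lem:count} applies, with $Z_0$ supported at $L=0$.

By continuity $L$ acts nilpotently on $H^{\od}$ for all $q$. By \eqref{eq:conic} the only point with $L=0$ is $D=-q_1$. Finally let $q_1=q_2$. The first equation becomes
\[
(D-q_1)\big(2LD+(D+q_1)^2\big)=0 .
\]
Away from $L=0$, the second equation cuts the two components in schemes of lengths $3$ and $2$. So the point $L=0$ has length at least $8-5=3$.\epf

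\subsection{Linear sections of $\op{Gr}(2,2d)$}

Let $M(p)$ be a skew form on $\C^{2d}$ which depends linearly on $p=(p_0,p_1,p_2)$. The $2$-planes isotropic for all $M(p)$ form a linear section $F$ of the Grassmannian, and $\op{Pf}M(p)=0$ is a plane curve $C$ of degree $d$. For general $M$ the section is Fano of dimension $\nu=4d-7$ and index $r=2d-3$. Segal and Thomas proved that $D^b(C)$ embeds in $D^b(F)$ \cite[Theorem 2.9]{ST}.

\begin{lemma}\label{lem:pf}
The manifold $F$ is symplectomorphic to a host.
\end{lemma}
\pf We use the Pfaffian presentations which come from rank two Ulrich bundles on Veronese surfaces; compare \cite{ES}. Let $B(p)$ be the $(d+1)\times(d-1)$ matrix of multiplication by $p_0+p_1t+p_2t^2$ on polynomials of degree at most $d-2$. It is injective for $p\ne0$, and its image determines $p$ up to scale. Take
\[
M=\begin{pmatrix}A&B\\-B^{t}&0\end{pmatrix},
\]
where $A$ is a skew matrix of linear forms. Then $\op{Pf}M=\sum\pm A_{ij}B^{ij}$, where the $B^{ij}$ are the maximal minors of $B$. These minors are a basis of the forms of degree $d-1$, since their diagonal terms are leading terms and run through all monomials. So we can choose $A$ linearly in $P$ with $\op{Pf}M=P$. Let $F_P$ be the resulting section.

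The kernel of $M(p)$ projects injectively to $\ker B(p)^t$. So for $p\in C_P$ it has dimension two and determines $p$. A point $V\in F_P$ is singular exactly when $V=\ker M(p)$ for some $p$. The isotropy of this kernel for all the forms says that $p$ is a singular point of $C_P$.

Near such a pair, consider the function $(V,p)\mapsto M(p)|_V$ in local trivializations. Its Hessian in $V$ is nondegenerate, and its critical value in $V$ is a unit times $P(p)$. In affine coordinates $(s,t)$ centered at $p$ the function is $\ell_0+s\ell_1+t\ell_2$. The differentials $d\ell_1$ and $d\ell_2$ are independent, because $V$ determines $p$. So the function is also a stabilization of $\ell_0|_{\ell_1=\ell_2=0}$, which is a local equation of $F_P$. All of this holds with parameters, and so the $F_P$ form a family of hosts. Any two transverse linear sections are symplectomorphic.\epf

The next argument uses only the cyclic symmetry of the quantum spectrum, in the spirit of \cite{KS}.

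\begin{prop}\label{prop:pf}
The odd cohomology lies in a single local factor $Q$ of $QH(F,\alpha)$, and $\dim Q^{\ev}\equiv d-1 \bmod (2d-3)$. In particular $\dim Q^{\ev}\ne2$.
\end{prop}
\pf By the Lefschetz theorems $H^{\od}=H^\nu$, and $H^{\ev}$ is generated by Schubert classes $\sigma_1\in H^2$ and $\sigma_2\in H^4$. Its dimension is
\[
2\sum_{i=0}^{2d-4}\big(\lfloor i/2\rfloor+1\big)=2(d-1)^2=(d-1)(r+1).
\]
The two classes also generate $QH^{\ev}$, so its spectrum is a subscheme of $\C^2$. The quantum product is $\Z/2r$-graded. Hence $\sigma_1$ and $\sigma_2$ annihilate $H^\nu$, and the odd cohomology is supported at the origin. The grading also gives an action of $\mu_r$ on the spectrum with weights $(1,2)$. It is free away from the origin, because $r$ is odd. So the length away from the origin is divisible by $r$.\epf

\subsection{Hypersurfaces in projective bundles}

The manifolds of Theorem~\ref{theo:intro}(c) are the Fano manifolds constructed by Kiem, Kim, Lee and Lee \cite{KKLL}, who show that they contain $D^b(C)$. Their dimension is $\nu=2m+1$. All singular points lie in the chart $u_0=1$, where the equation is a stabilization of $P$. So they form a family of hosts.

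The toric divisors are the hyperplane class $H$ ($m+3$ times), $\xi=\{u_i=0\}$ for $1\le i\le m$, and $\eta=\xi-(d-1)H$. We have $\sigma=\xi+H$ and $c_1=(m+3-d)H+m\xi$.

\begin{prop}\label{prop:cayley}
For every $\alpha$ the odd cohomology lies in a single local factor $Q$, and $\dim Q^{\ev}=2$.
\end{prop}
\pf The class $\sigma$ is ample, so $H$ and $\xi$ generate $H^{\ev}$. The fibers of $F\to\PP^{m+2}$ are $\PP^{m}$ over $C$ and $\PP^{m-1}$ elsewhere, so $b=m(m+3)+2$. A term of $I$ with $c_1\cdot\beta=1$ is divisible by $\eta$, so $\kappa=0$. The relations \eqref{eq:batyrev} are
\[
H^{m+3}=q_1\,\sigma\,\eta^{d-1},\qquad \xi^m\eta=q_2\,\sigma .
\]
They define a finite flat scheme of degree $(m+3)(m+1)$ over the torus. Near the origin the second equation makes $\sigma$ a unit times $H^{m+1}$. Since $d>3$, the first then reduces to $H^{m+3}=0$. So the origin is a connected component $Z_0$ of degree $m+3$.

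On the rest, $Z_1$, both $\sigma$ and $\eta$ are invertible, and the equations express $q_1,q_2$ through $H,\xi$. Thus $Z_1$ is an open subset of $\C^2$, of degree $m(m+3)$ over the torus. Lemma~\ref{lem:count} applies.\epf

\section{The comparison of Fukaya categories}\label{sec:comparison}

Let $C$ be a smooth plane curve of degree $d\ge4$. We start with an obstruction which holds for every Fano manifold of odd dimension.

\begin{theo}\label{theo:obstruction}
Let $F$ be a Fano manifold of odd dimension. If $\Fuk(C)$ embeds in $\Fuk(F,\alpha)$, then the image is a direct summand, and $QH(F,\alpha)$ has a local factor $Q$ with $\dim Q^{\ev}=2$ and $\dim Q^{\od}=2g$.
\end{theo}
\pf By Theorem~\ref{theo:curve} the image is split-generated by $\cA_W$ with $k=1$. By Lemma~\ref{lem:W} and Proposition~\ref{prop:grid}(a) this category is smooth, and its Hochschild cohomology is a local ring with the stated dimensions. Now apply Theorem~\ref{theo:GS}.\epf

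For hosts this is the only obstruction.

\begin{theo}\label{theo:main}
Let $F$ be a host of dimension $\nu$ with $c_1$ divisible by $r$. If $3\mid d$, assume that $(3-\nu)d/3\not\equiv2 \bmod 2r$. Suppose that the odd cohomology lies in a single local factor $Q$ of $QH(F,\alpha)$. Then the corresponding summand of $\Fuk(F,\alpha)$ is $\MF^\Gamma(W)$, with $W$ as in Corollary~\ref{cor:form}, and the following are equivalent:
\begin{itemize}
\item[(i)] $\Fuk(C)$ embeds in $\Fuk(F,\alpha)$;
\item[(ii)] $\dim Q^{\ev}=2$;
\item[(iii)] the monomial $xyz$ occurs in $W$;
\item[(iv)] the summand is quasi-equivalent to a rescaling of $\Fuk(C)$.
\end{itemize}
\end{theo}
\pf Take the grid of Proposition~\ref{prop:cycles} and its potential \eqref{eq:W}. The assumption excludes $3k=d$, so $W$ has an isolated singularity and the grid is smooth. By Theorem~\ref{theo:GS} it split-generates the summand of a factor isomorphic to $HH^*(\cA_W)$. This factor is local and has odd classes, so it is $Q$. Thus $Q^{\ev}\cong\Jac(W)^\Gamma$.

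Now (i) implies (ii) by Theorem~\ref{theo:obstruction}, (ii) implies (iii) by Lemma~\ref{lem:W}(b), and (iii) implies (iv) by Corollary~\ref{cor:mirror}. Clearly (iv) implies (i).\epf

\noindent{\bfseries Proof of Theorem~\ref{theo:intro}:} Part (a) follows from Theorem~\ref{theo:main} and Proposition~\ref{prop:conic}.

In (b), Theorem~\ref{theo:obstruction} and Proposition~\ref{prop:pf} show that there is no embedding. The congruence of Corollary~\ref{cor:form} reads $4k\equiv2\bmod(4d-6)$, and it has no solution with $1\le k\le d-2$. So, by Lemma~\ref{lem:pf}, Theorem~\ref{theo:main} applies with $k=\infty$.

In (c), if $3\mid d$ we take $r=d-3$. Then $\nu\equiv1\bmod 2r$, and the assumption of Theorem~\ref{theo:main} holds because $0<d/3-1<d-3$. We conclude by Proposition~\ref{prop:cayley}.\epf

\begin{ex}
At the level of $A_\infty$-functors, the pair of \cite{KKOY} itself fails after one blow-up. Let $C$ have genus two, and let $F$ be the blow-up of $X_4$ along a line. It is cut out by two divisors of class $\sigma=H+L$ in the blow-up of $\PP^5$ along that line. Here $H$ and $L$ are the hyperplane classes of $\PP^5$ and $\PP^3$. The relations \eqref{eq:batyrev} are
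\[
L^4=q_1(\widetilde H-L)(\widetilde H+L)^2,\qquad
\widetilde H^2(\widetilde H-L)=q_2(\widetilde H+L)^2,\qquad \widetilde H=H+q_2 .
\]
The solutions other than $\widetilde H=L=0$ correspond to the roots $t=L/\widetilde H\ne-1$ of $q_2t^4=q_1(1-t)^2$. For $q_2=4q_1$ there are three of them, all reduced. Since $b=6$, no local factor has a two-dimensional even part.

On the other hand, by \cite{Se2} the category $\Fuk(C)$ is $\MF^{\mu_5}(x^5+y^5+z^5-xyz)$. It is smooth, and its even Hochschild cohomology is local of dimension two. By Theorem~\ref{theo:GS}, no rescaling of it has a fully faithful $A_\infty$-functor to $\Fuk(F,\alpha)$ when $q_2=4q_1$.
\end{ex}

\begin{rem}
Where the embedding exists, we have not produced the kernel predicted by \cite[Conjecture 3.3(ii)]{KKOY}. Our obstruction lives in small quantum cohomology. We do not know whether the conjecture becomes true for generic bulk deformations by classes of higher degree.
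\end{rem}

\section{Grids and Landau-Ginzburg potentials}\label{sec:grids}

In this section we prove Proposition~\ref{prop:grid}.

\medskip\noindent{\em The cohomology algebra.} In any grid, $\Hom^*(S_{ij},S_{ij})$ is spanned by $1$ and an odd element $\epsilon$. For parity reasons $\epsilon$ kills the morphisms to a neighbor, so $\epsilon^2=0$. The remaining products are determined by the traces of cyclic compositions around the triangles of the grid. In one direction such a trace is nonzero by definition. In the other direction the composition is even, so its trace is zero.

The triangulated rectangle is simply connected. We can therefore shift the objects and rescale the generators so that the horizontal and vertical arrows are even and all squares commute. So all $(a,n)$-grids have the same cohomology algebra $E$, which is the trivial extension of the algebra of a commutative rectangle by its odd dual. We give $E$ the {\em weight} grading in which the rectangle has weight $0$ and its dual has weight $1$.

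\medskip\noindent{\em The mirror grid.} Write $W=xW_x+yW_y+zW_z$, treating each monomial by a fixed rule. The stabilized residue field is $R\otimes\Lambda(\xi_x,\xi_y,\xi_z)$ with differential
\[
\sum_{v=x,y,z}\big(v\,\xi_v+W_v\,\partial/\partial\xi_v\big).
\]
The cohomology of its endomorphism algebra is a Clifford algebra on $\xi_x,\xi_y,\xi_z$ \cite{Dy}. We label the characters so that these generators change $(i,j)$ by $(-1,-1)$, $(1,0)$ and $(0,1)$. Then $\cA_W$ is a grid. The trace is the coefficient of $\xi_x\xi_y\xi_z$, and the weight counts the factors $\xi_x$.

The module $R/(x,z,W)=\C[y]/y^a$ is perfect over $R/W$, so it is zero in $\MF^\Gamma(W)$. Its composition series, and that of $R/(x,y,W)$, show the following:
\begin{equation}\label{eq:polygon}
\begin{array}{l}
O_{0j}[1]\ \text{is an iterated extension of}\ O_{1j},\dots,O_{a-1,j},\\
O_{i0}[1]\ \text{is an iterated extension of}\ O_{i1},\dots,O_{i,n-1}.
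\end{array}
\end{equation}
In particular $\cA_W$ generates all the $O_{ij}$.

\medskip\noindent{\em Hochschild cohomology.} Suppose that the singularity is isolated. By \cite{Dy,PV} the category $\MF^\Gamma(W)$ is smooth, it is split-generated by the $O_{ij}$, and
\[
HH^*=\bigoplus_{\gamma\in\Gamma}\big(\Jac(W^\gamma)\otimes\det N_\gamma\big)^\Gamma .
\]
Here $W^\gamma$ is the restriction to the fixed locus of $\gamma$, and $N_\gamma$ is the normal space. A summand has the parity of $\dim N_\gamma$.

No $\gamma\neq1$ fixes the $x$-axis, as $a$ and $n$ are coprime. If $\gamma\ne1$ fixes the $y$-axis, its summand has the characters of $y,\dots,y^{a-1}$ and no invariants. The same holds for the $z$-axis. Each of the remaining $(a-1)(n-1)$ nontrivial elements contributes one odd class. This proves (a).

Now consider $W_0=y^a+z^n$. Its endomorphism algebra is the tensor product of $\Lambda(\xi_x)$ with the smooth algebra of the isolated singularity $y^a+z^n$ in two variables. The Hochschild cohomology of $\Lambda(\xi_x)$ is $\C[[x]]\otimes\Lambda(\xi_x)$, and it is $\C\xi_x$ when twisted by $\gamma\ne1$. So the K\"unneth formula and the same count give
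\begin{equation}\label{eq:HH0}
HH^{\ev}(\cA_{W_0})=\big(R/(y^{a-1},z^{n-1})\big)^\Gamma,
\end{equation}
where a function $\phi$ corresponds to the cocycle $\phi\cdot\op{id}$. Up to sign, this is the class of the first order deformation $W_0+\varepsilon\phi$. Indeed, if $\delta+\varepsilon\delta'$ is the deformed differential, then $[\delta,\delta']=\phi\cdot\op{id}$. So the coboundary of $\delta'$ relates $\phi\cdot\op{id}$ to the deformation cocycle $[\delta',-]$.

\medskip\noindent{\em The induction.} Let $W=W_0+W_3+W_4+\cdots$, with $W_l$ of degree $l$. Homological perturbation with the Koszul contraction, as in \cite{Dy}, gives a minimal $A_\infty$-structure $\mu_W$ on $E$.

Put $\deg\xi_v=1-\deg v$. These three degrees add up to zero. So after rational shifts of the objects all of $E$ lies in degree zero. It follows that $\mu^l_W$ is a homogeneous polynomial of degree $l-2$ in the coefficients of $W$, where those of $W_j$ count with degree $j-2$. Similarly, a monomial in which $x$ has exponent $i$ lowers the weight by $i$.

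In particular $\cA_{W_0}$ is formal, and the degree in \eqref{eq:HH0} is the length of Hochschild cochains of $E$. Moreover $\mu_W^l$ is the sum of a term depending only on $W_3,\dots,W_{l-1}$ and of a cocycle which is linear in $W_l$ and has class $\pm[W_l]$.

Let $\mu$ be any minimal $\Z/2$-graded $A_\infty$-structure on $E$. Suppose that it agrees with $\mu_W$ in lengths less than $l$, where $l\geq3$. Then $\mu^l-\mu^l_W$ is an even Hochschild cocycle. By \eqref{eq:HH0} we can choose $W_l$ so that it is a coboundary. We then remove it by a gauge transformation of length $l-1$. These transformations converge, and this proves (b).

In the situation of (c) we have $\mu^3=\mu^4=\mu^5=0$, and $\mu^6$ lowers the weight by two. For $(a,n)=(2,3)$ the part of degree six of \eqref{eq:HH0} is spanned by $x^4z$, which lowers the weight by four. So the restriction of $\mu^6$ to $O_{11},O_{12}$ is a coboundary. In the induction for this subgrid we may therefore take $W_3=\dots=W_6=0$. This proves (c).\hfill$\Box$

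\section{A computation with a mirror brane}\label{sec:brane}

In this section we prove Proposition~\ref{prop:closing}. Identify the grid with $\cA_W$. Since $R$ is complete, $\MF^\Gamma(W)$ is Karoubi closed. So the closing object $K$ is a minimal equivariant matrix factorization.

\medskip\noindent{\em Step 1: $K$ comes from a smooth curve.} The spaces $\Hom^*(K,O_{ij})$ record the characters and parities of the generators of $K$. By (ii) and \eqref{eq:polygon} they have dimension one for $(i,j)\in\{0,1\}\times\{-1,0\}$ and vanish otherwise. Adjacent corners of this square have opposite parities. So $K$ is a pair of $2\times2$ matrices, and one of them has the form
\[
\begin{pmatrix}p_1&-p_2'\\ p_2&p_1'\end{pmatrix}.
\]
Here $p_1$ and $p_2$ have the characters of $y$ and $z$, while $p_1'$ and $p_2'$ have the inverse characters.

The series $W(0,y,z)$ is irreducible, because $a$ and $n$ are coprime. Hence $W$ is irreducible, and $p_1p_1'+p_2p_2'$ is a unit times $W$. On the $y$-axis $p_2$ vanishes, $p_1'$ is divisible by $y^{a-1}$, and $W$ has order $a$. So $p_1$ has a linear term $y$. In the same way $p_2$ has a linear term $z$. We take $p_1$ and $p_2$ as the new coordinates $y$ and $z$. The cokernel of our matrix is then the ideal $\mathfrak a=(y,z)$ of the $x$-axis in $R/W$.

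\medskip\noindent{\em Step 2: a multiple of this curve is principal.} Let $U$ be the punctured spectrum of $R/W$. The cokernels of the $O_{ij}$ are stably syzygies of the residue field, so they are stably free on $U$. Hence all objects of $\cA_W^\pi$ have cokernels which are locally free on $U$. The determinant defines a homomorphism
\[
K_0(\cA_W^\pi)\to\op{Pic}(U)
\]
which kills the $O_{ij}$. By (iii) the invertible ideal $\mathfrak a^a|_U$ is trivial. Since $R/W$ has depth two, it is generated by a function $\varphi\in R$. The ideal $H^0(U,\mathfrak a^a)$ is $\Gamma$-stable, so we can take $\varphi$ semi-invariant.

The curve $W=\varphi=0$ is the $x$-axis with multiplicity $a$. So $R/(W,\varphi,x)$ has length $a$. In other words, $\varphi$ has order $a$ on the branch $W(0,y,z)=0$. On this branch $y$ has order $n$ and $z$ has order $a$. Since $n$ does not divide $a$, the function $\varphi$ must have a linear term $z$.

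Take $\varphi$ as the new coordinate $z$. This does not change the ideal $(y,z)$. Now $W|_{z=0}$ is a unit times $y^a$, so
\[
W=uy^a+zB .
\]

\medskip\noindent{\em Step 3: the order of $B$.} The entries of the minimal matrix factorization of $\mathfrak a$ generate the ideal $(y,z,B)$. A function which acts null-homotopically on $K$ lies in this ideal. By (i), the invariant function $x^{an}$ acts on $K$ as a constant. This constant is zero, since the ideal is proper. Hence $B(x,0,0)$ has order $l\le an$. The monomial $x^lz$ is invariant, so $l\equiv0\bmod a$ and $l\equiv1\bmod n$. This gives $l=n+1$.

\medskip\noindent{\em Step 4: gradings.} In the $\Z/2r$-graded case, shift the objects so that the horizontal and vertical arrows have degree zero. The grading of $E$ is then $\nu$ times the weight. The Hochschild class of a monomial has the degree of an $A_\infty$-operation exactly when \eqref{eq:congruence} holds. So the induction of section~\ref{sec:grids}, carried out with homogeneous cochains, produces a potential which satisfies \eqref{eq:congruence}.

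Let $\widetilde\Gamma$ be the finite diagonal group generated by $\Gamma$ and by the substitution which multiplies $x^iy^jz^l$ by
\[
\exp\Big(\frac{\pi\sqrt{-1}}{r}\big(\deg(x^iy^jz^l)-\nu i\big)\Big).
\]
Condition \eqref{eq:congruence} says that $W$ is semi-invariant under $\widetilde\Gamma$. The $\Z/2r$-graded factorizations are the $\widetilde\Gamma$-equivariant ones, and $K$ is one of them. So $p_1$, $p_2$ and $\varphi$ can be taken semi-invariant under $\widetilde\Gamma$, and the coordinate changes in Steps 1 and 2 preserve \eqref{eq:congruence}.\hfill$\Box$

\end{document}
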